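\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Products of random matrices with an arbitrary source]{Singular values for products of random matrices with an arbitrary source: hard edge limits and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard edge of $Y=G_r\cdots G_1(G_0+A)$, with complex Ginibre matrices $G_j$, is determined for an arbitrary deterministic source $A$. One scalar equation fixes the scale. Every sequence of sources has a subsequence along which the scaled kernel converges, and the limits form an explicit family indexed by Laguerre--P\'olya functions. This family contains the subcritical and critical kernels of Forrester and Liu, as well as critical kernels with infinitely many parameters. It also gives the supercritical limit for $r\ge1$, which differs from the one they conjectured. The limiting processes are shown to persist when $G_1,\dots,G_r$ are replaced by matrices with independent entries having $2+\eta$ moments, and the effect of giving these factors non-critical scalar sources is found. In particular, the Meijer G-kernel is universal for products of matrices with independent entries.
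\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
For a nearly square random matrix the squared singular values accumulate at the origin, which they cannot cross. The local statistics at this hard edge are governed by the Bessel kernel when the matrix is complex Ginibre, that is, has independent standard complex Gaussian entries. Tao and Vu \cite{TV} proved that the limit is the same for independent identically distributed entries with sufficiently many moments. For a product of Ginibre matrices the squared singular values are still determinantal \cite{AIK}, and the Bessel kernel gives way to the Meijer G-kernel of Kuijlaars and Zhang \cite{KZ}.

This paper concerns the product with a source
\begin{equation}\label{Y}
Y=G_r\cdots G_1(G_0+A).
\end{equation}
Here the $G_j$ are independent Ginibre matrices of size $(N+\nu_j)\times(N+\nu_{j-1})$, with $\nu_{-1}=0$ and fixed integers $\nu_0,\dots,\nu_r\ge0$, and $A$ is deterministic. Forrester and Liu \cite{FL} obtained the correlation kernel of $Y^*Y$ and studied it when all but finitely many eigenvalues of $A^*A$ equal $bN$. For $b<1$ they recovered the Meijer G-kernel on the scale $1/N$. Their main theorem gives a new kernel on the scale $1/\sqrt N$ when $b=1+O(N^{-1/2})$. For $b>1$ they treated $r=0$ and stated a conjecture for $r\ge1$. They also noted that no closed form for the eigenvalue density is known when further factors carry a source.

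Later work includes transformation formulas for the kernels \cite{CKW}, phase transitions in coupled and Hermitised products \cite{L1,L2}, and estimates for one shifted Ginibre matrix \cite{CES}. These phase transitions again concern Gaussian matrices and special sources. For non-Gaussian products, universality is known for the complex eigenvalues under moment matching \cite{KOV}. For one real random factor times a deterministic matrix, the order of the least singular value was found in \cite{LP} and its far lower tail in \cite{Ha}. We are not aware of an earlier limit law for the smallest singular values of a product of several non-Gaussian matrices with independent entries, even without a source.

We remove every assumption on $A$ and the Gaussian assumption on $G_1,\dots,G_r$, and we allow scalar sources in those factors. Several ideas are borrowed. Encoding a general initial configuration by an entire function is due to Katori and Tanemura, whose work \cite{KT} on squared Bessel paths relates to $r=0$. Laguerre--P\'olya functions play this role for other dynamics in \cite{AL,Mi}. Recovering extreme eigenvalues from small corners goes back to Olshanski and Vershik \cite{OV}, and combining this with a central limit theorem for projected columns is the method of \cite{TV}. Letwin and Polavarapu \cite{LP} follow the projection onto the complement of the columns as they are revealed one at a time, and we use this device in Section \ref{s4}.

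\subsection{Main results}
Write $\nu=\nu_0$. We begin with two auxiliary functions. For $0\le\eps\le1$ let
\begin{equation}\label{Psi}
\Psi_\eps(u;x)=\sum_{j,n\ge0}\frac{(-ux)^j(\eps x)^n}{j!\,n!\,(\nu+j)!\prod_{l=1}^r(\nu_l+j+n)!},
\end{equation}
and for $0<\eps\le1$ let
\begin{equation}\label{Phi}
\Phi_\eps(v;y)=\frac1{2\pi i}\int_{\frac13+i\R}y^{-s}\eps^{-\nu-s}\,\frac{{}_1F_1(\nu+s;\nu+1;-v/\eps)}{\nu!}\prod_{l=0}^r\Gamma(\nu_l+s)\,ds .
\end{equation}
At $\eps=0$ the first is a Meijer G-function, and we define the second accordingly:
\begin{align*}
\Psi_0(u;x)&=G^{1,0}_{0,r+2}\Big({-\atop 0,-\nu_0,\dots,-\nu_r}\Big|ux\Big),\\
\Phi_0(v;y)&=v^{-\nu}G^{r+1,0}_{0,r+2}\Big({-\atop \nu_0,\dots,\nu_r,0}\Big|vy\Big),\qquad \Re v>0.
\end{align*}
Let $0\le a_1\le\dots\le a_N$ be the eigenvalues of $A^*A$. Our starting point is the following known formula.

\begin{prop}[{\cite[Prop.~1.1 and Remark 1.1]{FL}}]\label{pFL}
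The eigenvalues of $Y^*Y$ form a determinantal process with kernel
\begin{equation}\label{KN}
K_N(x,y)=\frac1{2\pi i}\int_0^\infty du\oint_{\mathcal C}dv\,u^\nu\Psi_1(u;x)\Phi_1(v;y)\frac{e^{v-u}}{u-v}\prod_{l=1}^N\frac{u+a_l}{v+a_l},
\end{equation}
where $\mathcal C$ winds once positively around $-a_1,\dots,-a_N$ and leaves $u$ outside.
\end{prop}

The hard edge scale is $1/\lambda_N$, where $\lambda_N>1$ is the unique positive root of
\begin{equation}\label{lam}
\frac1{\lambda}+\sum_{l=1}^N\frac1{\lambda+a_l}=1 .
\end{equation}
Put
\[
p_{l,N}=\frac{\lambda_N}{\lambda_N+a_l},\qquad \delta_N=\sum_{l=1}^Np_{l,N}^2,\qquad \eps_N=\frac1{\lambda_N},
\]
so that $\lambda_N=1+\sum_lp_{l,N}$. We say that \emph{the sources converge} if $p_{l,N}\to p_l$ for each $l$, $\delta_N\to\delta\in[0,\infty]$ and $\eps_N\to\eps\in[0,1]$. By compactness, every sequence of sources has a convergent subsequence.

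If $\delta<\infty$, set $\gamma=\delta-\sum_lp_l^2\ge0$ and introduce the Laguerre--P\'olya function
\begin{equation}\label{E}
E(1+z)=e^{-z-\gamma z^2/2}\prod_{l\ge1}(1+p_lz)e^{-p_lz}.
\end{equation}
The limiting kernel is
\begin{multline}\label{K}
\mathcal K(x,y)=\int_0^1u^\nu\Psi_\eps(u;x)\Phi_\eps(u;y)\,du\\
+\frac1{2\pi i}\int_0^\infty du\int_{1+i\R}dv\,\frac{u^\nu\Psi_\eps(u;x)\Phi_\eps(v;y)}{u-v}\,\frac{E(u)}{E(v)} .
\end{multline}
Integrals over a vertical line $c+i\R$ are understood here as limits, for $t\downarrow0$, of integrals with the extra factor $e^{t(v-c)^2}$. We shall see that these limits exist. If $\delta=\infty$ then $\eps=0$, and $\mathcal K$ denotes the first term of \eqref{K} alone, which is the Meijer G-kernel.

\begin{theorem}[Arbitrary source]\label{T1}
Let $r\ge0$ and suppose that the sources converge.
\begin{enumerate}
\item[(i)] Uniformly for $x,y$ in compact subsets of $(0,\infty)$,
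\[
\lim_{N\to\infty}\frac1{\lambda_N}K_N\Big(\frac x{\lambda_N},\frac y{\lambda_N}\Big)=\mathcal K(x,y).
\]
\item[(ii)] For each $k$, the $k$ smallest eigenvalues of $\lambda_NY^*Y$ converge jointly in law to the $k$ smallest points of the determinantal process with kernel $\mathcal K$. Missing points are placed at $+\infty$.
\item[(iii)] If $r\ge1$ and $\eps<1$, the limiting process is almost surely non-empty. The condition $\eps<1$ holds whenever $\|A\|=O(\sqrt N)$.
\item[(iv)] Apart from $\delta=\infty$, the parameters that occur are exactly those with $1\ge p_1\ge p_2\ge\dots\ge0$, $\sum p_l^2<\infty$, $\gamma\ge0$, and either $\eps=0$, or else $\gamma=0$ and $1+\sum p_l\le1/\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $a_l=bN$ with $b<1$, then $\lambda_N\sim(1-b)N$ and $\delta=\infty$. This is \cite[Thm.~3.1]{FL}. Next let $m$ eigenvalues equal $\sigma_j\sqrt N$ and the others $N/(1-\tau/\sqrt N)$. Then $\lambda_N\sim c\sqrt N$, where $1/c+\sum_j1/(c+\sigma_j)=\tau+c$. Moreover $\eps=0$ and
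\[
E(u/c)\propto e^{-\tau u-u^2/2}\prod_{j=1}^m(u+\sigma_j).
\]
These are the critical kernels of \cite[Thms.~1.2, 1.3]{FL}, with the $v$-contour passing between $0$ and $u$.
\end{remark}

\begin{remark}
A continuum of other critical exponents occurs. Take $\frac12<\vartheta<1$, $\sigma_l=l^\vartheta/(1-\vartheta)$ and $a_l=N^{1-\vartheta}\sigma_l$. Then $\lambda_N\sim cN^{1-\vartheta}$, where
\[
\frac1c+(1-\vartheta)\zeta(\vartheta)=\sum_{l\ge1}\frac{c}{\sigma_l(c+\sigma_l)} .
\]
In this case $\gamma=\eps=0$, and $p_l=c/(c+\sigma_l)>0$ for every $l$.
\end{remark}

For the supercritical regime we need the functions
\[
f(w)=G^{1,0}_{0,r+1}\Big({-\atop 0,-\nu_1,\dots,-\nu_r}\Big|w\Big),\qquad
g(w)=G^{r,0}_{0,r+1}\Big({-\atop \nu_1,\dots,\nu_r,0}\Big|w\Big),
\]
with $g=0$ if $r=0$.

\begin{theorem}[Supercritical regime]\label{T2}
Fix $m\ge0$ and $a_1,\dots,a_m\ge0$, and let $a_{m+1}=\dots=a_N=bN$ with $b>1$. Put $\kappa=1-1/b$. Then $\lambda_N$ has a finite limit $\lambda$, and locally uniformly
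\begin{equation}\label{sup}
\lim_{N\to\infty}K_N(x,y)=\int_0^{1/(b-1)}f(wx)g(wy)\,dw+\sum_{k=1}^mP_k(x)Q_k(y),
\end{equation}
where
\begin{align*}
P_k(x)&=\int_0^\infty u^\nu e^{-\kappa u}\Psi_1(u;x)\prod_{l<k}(u+a_l)\,du,\\
Q_k(y)&=\frac1{2\pi i}\int_{\lambda+i\R}\frac{e^{\kappa v}\Phi_1(v;y)}{\prod_{l\le k}(v+a_l)}\,dv .
\end{align*}
\end{theorem}

The limit conjectured after \cite[Thm.~3.2]{FL} has rank at most $m$. For $r\ge1$ the first term of \eqref{sup} is a rescaled Meijer G-kernel for $r$ Ginibre factors, which has infinite rank. The conjecture therefore fails for every $r\ge1$. The first term does agree with the free probability heuristics in \cite[Sect.~5.2]{FL}.

We now leave the determinantal setting. Let $M_1,\dots,M_r$ be independent of each other and of $G_0$, with $M_j$ of the same size as $G_j$ and of one of the following types.
\begin{enumerate}
\item[(a)] The entries $x$ of $M_j$ are independent, and for fixed $\eta>0$ and $C_0$ they satisfy
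\begin{equation}\label{mom}
\E x=\E x^2=0,\qquad \E|x|^2=1,\qquad \E|x|^{2+\eta}\le C_0 .
\end{equation}
Put $c_j=1$.
\item[(b)] $\nu_j=\nu_{j-1}$ and $M_j=G_j+\sqrt{b_jN}\,I$ with $0\le b_j<1$ fixed. Put $c_j=1/(1-b_j)$.
\item[(c)] $\nu_j=\nu_{j-1}$ and $M_j=G_j+\sqrt{b_jN}\,I$ with $b_j>1$ fixed. Put $c_j=(b_j-1)N$.
\end{enumerate}

\begin{theorem}[Universality]\label{T3}
Suppose that the sources converge. Then Theorem \ref{T1}(ii) holds for the squared singular values of $M_r\cdots M_1(G_0+A)$ multiplied by $\lambda_N/(c_1\cdots c_r)$. The kernel is $\mathcal K$, with the indices $j$ of type (c) deleted from the list $\nu_1,\dots,\nu_r$. If $A=0$, then $G_0$ too may be replaced by an independent matrix of type (a).
\end{theorem}

Thus the smallest singular values of a product of matrices satisfying \eqref{mom} follow the Meijer G-kernel. For a single factor this is the limit theorem of \cite{TV} for complex entries, without a rate but under a weaker moment assumption.

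Section \ref{s2} contains the estimates for the double integral and identifies the scale. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s3}, and Theorem \ref{T3} in Section \ref{s4}. Section \ref{s5} lists what remains open.

\section{Double integral for the kernel and the hard edge scale}\label{s2}

\subsection{Estimates for the integrand}
Fix $L>0$. In this subsection and in Section \ref{s3} we take $x,y\in(0,L]$, and constants depend only on $L$ and the $\nu_l$. By \eqref{Psi}, $\Psi_\eps(u;x)$ is jointly continuous and
\begin{equation}\label{Psib}
|\Psi_\eps(u;x)|\le Ce^{2\sqrt{Lu}},\qquad u\ge0 .
\end{equation}
The function $\Phi_\eps$ is more delicate. We split it into two parts, which will be integrated over different contours.

\begin{lemma}\label{split}
For $0\le\eps\le1$ we have $\Phi_\eps=\Phi^\flat_\eps+\Phi^\sharp_\eps$, for all $v$ if $\eps>0$ and for $\Re v>0$ if $\eps=0$. The function $\Phi_\eps^\flat(v;y)$ is entire in $v$ and continuous in $(\eps,v,y)$, and
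\begin{equation}\label{flat}
|\Phi^\flat_\eps(v;y)|\le Cy^{-1/3}e^{|v|/3}.
\end{equation}
The other part is $\Phi^\sharp_\eps(v;y)=\int_0^\infty e^{-vt}w_\eps(t;y)\,dt$, where
\[
w_\eps(t;y)=t^{\nu-1}g\big((t^{-1}-\eps)y\big)\,\mathbf 1\{(8+\eps)^{-1}<t<\eps^{-1}\}.
\]
On its support, $|w_\eps(t;y)|\le Cy^{-1/3}t^{\nu-2/3}(1-\eps t)^{-1/3}$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the positively oriented boundary of $\{\Re s\le\frac13,\ |\Im s|\le1\}$, and put
\[
P(s)=\frac{\prod_{l=1}^r\Gamma(\nu_l+s)}{\Gamma(1-s)} .
\]
On $\mathcal L$ this function decays faster than any exponential, and $g(w)=\frac1{2\pi i}\int_{\mathcal L}w^{-s}P(s)\,ds$. Hence $|g(w)|\le Cw^{-1/3}$ for $0<w\le8L$, which gives the bound on $w_\eps$.

For fixed $v$ and $\eps>0$, the ${}_1F_1$ in \eqref{Phi} is $O(e^{C\sqrt{|s|}})$. By Stirling's formula the line of integration may therefore be bent onto $\mathcal L$. Euler's integral for ${}_1F_1$, followed by the substitution $\theta=t/(1-\eps t)$, gives
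\[
\Phi_\eps(v;y)=\frac1{2\pi i}\int_{\mathcal L}y^{-s}P(s)I(s)\,ds,
\]
where $I$ is the meromorphic continuation from $0<\Re s<1$ of
\[
\int_0^{1/\eps}e^{-vt}t^{\nu+s-1}(1-\eps t)^{-s}dt=\int_0^\infty\theta^{\nu+s-1}h(\theta)\,d\theta,\qquad
h(\theta)=\frac{e^{-v\theta/(1+\eps\theta)}}{(1+\eps\theta)^{\nu+1}} .
\]
The same formula holds for $\eps=0$ and $\Re v>0$, because then $I(s)=\Gamma(\nu+s)v^{-\nu-s}$.

Write $h(\theta)=\sum_kh_k\theta^k$. Cauchy's estimate on $|\theta|=\frac14$ gives $|h_k|\le C4^ke^{|v|/3}$, and each $h_k$ is a polynomial in $\eps$ and $v$. The range $\theta<\frac18$ contributes
\[
\sum_{k\ge0}\frac{h_k\,8^{-s-\nu-k}}{s+\nu+k}
\]
to $I(s)$. Integrating this over $\mathcal L$ defines $\Phi^\flat_\eps$ and proves the claims about it. The range $\theta>\frac18$ converges absolutely for $s\in\mathcal L$. By Fubini's theorem it contributes $\int_{1/8}^\infty\theta^{\nu-1}h(\theta)g(y/\theta)\,d\theta$, which is $\Phi_\eps^\sharp$ in the variable $t$.
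\end{proof}

We record two consequences. First, splitting the integral at $t=1/(2\eps)$ gives
\begin{equation}\label{small}
u^\nu|\Phi_\eps(u;y)|\le Cy^{-1/3}u^{-1/3},\qquad 0<u\le1 .
\end{equation}
Second, for each $c>0$ the functions $y^{1/3}e^{-ct}w_\eps(t;y)$ are bounded in $L^{5/2}(e^{ct}dt)$, uniformly in $\eps$ and $y$. They also converge almost everywhere when $(\eps,y)$ converges in $[0,1]\times(0,L]$, so they converge in $L^1(dt)$ and in $L^2(dt)$. It follows that $\Phi_\eps(u;y)$ is continuous in $(\eps,y)$ for each $u>0$. By Plancherel's theorem,
\begin{equation}\label{L2}
\|\Phi^\sharp_\eps(\cdot\,;y)\|_{L^2(1+i\R)}\le Cy^{-1/3},
\end{equation}
and $\Phi_\eps^\sharp(\cdot\,;y)$ is continuous in $(\eps,y)$ in this norm.

Let $E_N$ be the function \eqref{E} with parameters $p_{1,N},\dots,p_{N,N}$ and $\gamma=0$. Since $\lambda_N=1+\sum_lp_{l,N}$,
\begin{equation}\label{EN}
E_N(u)=e^{-\lambda_N(u-1)}\prod_{l=1}^N\frac{\lambda_Nu+a_l}{\lambda_N+a_l}.
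\end{equation}

\begin{lemma}\label{Eb}
Every function of the form \eqref{E} satisfies
\begin{align}
0\le E(u)&\le\exp\Big(1-u-\frac{\delta(u-1)^2}{2\max(1,u)}\Big),&& u>0,\label{E1}\\
|E(1+\rho e^{i\psi})|&\ge e^{-\rho\cos\psi},&& \rho\ge0,\quad \tfrac\pi2\le|\psi|\le\tfrac{2\pi}3 .\label{E2}
\end{align}
If the sources converge with $\delta<\infty$, then $E_N\to E$ locally uniformly.
\end{lemma}

\begin{proof}
The first bound follows from $\log(1+z)-z\le-z^2/(2\max(1,1+z))$ for $z>-1$. For $z=\rho e^{i\psi}$ in the stated range we have $|e^{-\gamma z^2/2}|\ge1$ and
\[
\frac{\partial}{\partial\rho}\log|(1+z)e^{-z}|=-\frac{\rho(\cos2\psi+\rho\cos\psi)}{|1+z|^2}\ge0 .
\]
This proves \eqref{E2}. Finally, $\log(1+pz)-pz=-p^2z^2/2+O(|pz|^3)$, and $\sum_{l>n}p_{l,N}^3\le\delta_N^{3/2}n^{-1/2}$ because the $p_{l,N}$ decrease in $l$. This gives the convergence.
\end{proof}

\subsection{The scale}
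Let $W=(G_0+A)^*(G_0+A)$. The next result shows that \eqref{lam} has an exact random counterpart. Throughout, $e_1,e_2,\dots$ are independent standard exponential variables. For weights $w_l\ge0$, not all zero, we use the bound
\begin{equation}\label{sb}
\PP\Big(\sum w_le_l\le t\sum w_l\Big)\le et .
\end{equation}
It follows from Markov's inequality and $\E e^{-s\sum w_le_l}\le(1+s\sum w_l)^{-1}$ with $s=1/(t\sum w_l)$.

\begin{prop}\label{scale}
Let $z\in\mathbb C^N$ be a standard Gaussian vector independent of $W$, and put $\Theta=1+z^*W^{-1}z$. Let $\xi$ have density $u^\nu e^{-u}/\nu!$, independently of the $e_l$. Then for $\theta>1$,
\begin{equation}\label{law}
\PP(\Theta>\theta)=\PP\Big(\frac1\theta+\sum_{l=1}^N\frac{e_l}{\theta\xi+a_l}>1\Big).
\end{equation}
For any sequence of sources, $\tr W^{-1}/\lambda_N$ is tight. If $\liminf\lambda_N>1$, so is its reciprocal.
\end{prop}

\begin{proof}
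Let $k_N$ be the kernel \eqref{KN} for $r=0$, and let $x_l$ be the eigenvalues of $W$. The ratio formula \cite[Prop.~2.4]{FL}, at the points $0$ and $-s$, reads
\[
\E\prod_l\frac{x_l}{x_l+s}=\int_0^\infty\frac y{y+s}\,k_N(0,y)\,dy,\qquad s>0.
\]
The left side is $\E e^{-s(\Theta-1)}$, so $\PP(\Theta>\theta)=\int_0^\infty e^{-(\theta-1)y}k_N(0,y)\,dy$. For $r=0$ we have $\Psi_1(u;0)=1/\nu!$ and $\Phi_1(v;y)=y^\nu e^{-y}\,{}_0F_1(\nu+1;-vy)/\nu!$. Hence
\[
\int_0^\infty e^{-(\theta-1)y}\Phi_1(v;y)\,dy=\theta^{-\nu-1}e^{-v/\theta}.
\]
For $c=1-1/\theta$, the residue theorem gives the usual formula for the tail of a sum of exponentials,
\[
\frac1{2\pi i}\oint_{\mathcal C}\frac{e^{cv}}{u-v}\prod_l\frac{u+a_l}{v+a_l}\,dv=e^{cu}\,\PP\big(Z(u)>c\big),\qquad Z(u)=\sum_l\frac{e_l}{u+a_l}.
\]
Inserting both into \eqref{KN} and putting $u=\theta\xi$ proves \eqref{law}.

Write $\lambda=\lambda_N$ and $D=\sum_l(u+a_l)^{-1}(\lambda+a_l)^{-1}$. By \eqref{lam},
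\[
\E Z(u)=1-1/\lambda+(\lambda-u)D,\qquad \operatorname{Var}Z(u)\le\max(1,\lambda/u)D .
\]
Take $u=\sqrt{\theta\lambda}$. If $\theta\ge4\lambda$, then $c-\E Z(u)\ge\frac1{2\lambda}+\frac{uD}2$. If $\theta\le\lambda/4$, then $\E Z(u)-c\ge\frac1{2\theta}+\frac{\lambda D}2$. Chebyshev's inequality, the bound $(s+t)^2\ge4st$ and the monotonicity of $Z$ give, respectively,
\begin{align*}
\PP(\Theta>\theta)&\le\sqrt{\lambda/\theta}+\PP\big(\xi<\sqrt{\lambda/\theta}\big),\\
\PP(\Theta\le\theta)&\le\sqrt{\theta/\lambda}+\PP\big(\xi>\sqrt{\lambda/\theta}\big).
\end{align*}
So $(\Theta-1)/\lambda$ is tight, and its reciprocal is tight if $\lambda\to\infty$.

For $1<\theta<2$ we also have $\theta\xi+a_l\le\max(1,2\xi)(\lambda+a_l)$. Then \eqref{law} and \eqref{sb} give $\PP(\Theta\le\theta)\le C(\theta-1)/(1-1/\lambda)$, which covers bounded $\lambda$. Finally, given $W$, the variable $\Theta-1$ has the law of $\sum_le_l/x_l$. By Markov's inequality and \eqref{sb}, its ratio to $\tr W^{-1}$ and the reciprocal of that ratio are both tight.
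\end{proof}

\section{Hard edge limits}\label{s3}

Let $\Sigma$ be the contour formed by the two rays $1+\rho e^{\pm2\pi i/3}$, $\rho\ge0$, oriented upwards. For $u>0$ with $u\ne1$, define
\begin{equation}\label{J}
J(u)=\frac1{2\pi i}\int_\Sigma\frac{\Phi^\flat_\eps(v;y)\,dv}{E(v)(u-v)}+\frac1{2\pi i}\int_{1+i\R}\frac{\Phi^\sharp_\eps(v;y)\,dv}{E(v)(u-v)} .
\end{equation}
On $\Sigma$ we have $|E(v)|\ge e^{\rho/2}$ by \eqref{E2}, and $|u-v|\ge\frac{\sqrt3}2\sqrt{\rho|u-1|}$. On $1+i\R$ we have $|E(v)|\ge1$, and $1/(u-v)$ has $L^2$ norm $\sqrt{\pi/|u-1|}$. By \eqref{flat}, \eqref{L2} and the Cauchy--Schwarz inequality, both integrals converge absolutely and
\begin{equation}\label{Jb}
|J(u)|\le Cy^{-1/3}|u-1|^{-1/2},
\end{equation}
uniformly over all $E$ and $\eps$.

If the factor $e^{t(v-1)^2}$ is inserted, \eqref{E2} allows $\Sigma$ to be moved to $1+i\R$. Letting $t\downarrow0$ shows that the regularised integral in \eqref{K} exists, and that
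\begin{equation}\label{KJ}
\mathcal K(x,y)=\int_0^\infty u^\nu\Psi_\eps(u;x)\Big(\mathbf 1_{u<1}\Phi_\eps(u;y)+E(u)J(u)\Big)du .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We have $\Psi_\eps(u;x)=\Psi_1(u/\eps;\eps x)$ and $\Phi_\eps(v;y)=\eps^{-\nu}\Phi_1(v/\eps;\eps y)$. Rescale $u$ and $v$ by $\lambda_N$ in \eqref{KN}. By \eqref{EN},
\[
\frac1{\lambda_N}K_N\Big(\frac x{\lambda_N},\frac y{\lambda_N}\Big)=\frac1{2\pi i}\int_0^\infty du\oint dv\,\frac{u^\nu\Psi_{\eps_N}(u;x)\Phi_{\eps_N}(v;y)}{u-v}\frac{E_N(u)}{E_N(v)} .
\]
Up to a constant, $1/E_N(v)$ is $e^{\lambda_Nv}$ divided by a polynomial of degree $N$. Since $\lambda_N>1$, the function $e^{\lambda_Nv}\Phi^\flat_{\eps_N}$ decays exponentially to the left of $\Sigma$. Since $w_{\eps_N}$ vanishes for $t>\lambda_N$, the function $e^{\lambda_Nv}\Phi^\sharp_{\eps_N}$ is bounded on $\Re v\le1$. The closed contour may therefore be opened into $\Sigma$ for the first part and into $1+i\R$ for the second. The pole $v=u$ is crossed exactly when $u<1$. Thus the scaled kernel is \emph{equal} to \eqref{KJ} with $(E,\eps)=(E_N,\eps_N)$. Denote the corresponding function \eqref{J} by $J_N$.

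By \eqref{Psib}, \eqref{small}, \eqref{E1} and \eqref{Jb}, the integrand in \eqref{KJ} is bounded by $y^{-1/3}$ times a fixed integrable function of $u$. In particular
\begin{equation}\label{Kb}
\big|\lambda_N^{-1}K_N(x/\lambda_N,y/\lambda_N)\big|\le Cy^{-1/3}.
\end{equation}
It remains to check pointwise convergence in $u$ along any sequence $(x_N,y_N)\to(x,y)\in(0,L]^2$. The factors $\Psi$ and $\Phi$ converge by the continuity established in Section \ref{s2}.

If $\delta=\infty$, then $E_N(u)J_N(u)\to0$ for $u\neq1$, by \eqref{E1} and \eqref{Jb}. If $\delta<\infty$, the first integral in $J_N$ converges by dominated convergence. The second converges because both $\Phi^\sharp_{\eps_N}(v;y_N)$ and $1/(E_N(v)(u-v))$ converge in $L^2(1+i\R)$.

(ii) By \eqref{Kb} and Hadamard's inequality, the scaled $k$-point function is at most $k^{k/2}C^k\prod_jy_j^{-1/3}$ on $(0,L]^k$. The Fredholm expansions of the Laplace functionals therefore converge for test functions supported in $[0,L]$, and all factorial moments converge as well. So the point processes converge on $[0,\infty)$ to the determinantal process with kernel $\mathcal K$, which has no point at $0$. This gives (ii).

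(iii) For an injective matrix $B$ put $T(B)=\tr(B^*B)^{-1}$, and let $x_{\min}(B)$ be its least squared singular value. The singular values of $G_1B$ have the law of those of $G(B^*B)^{1/2}$, with $G$ an $(N+\nu_1)\times N$ Ginibre matrix. Let $v$ be a right singular vector for the least singular value of $G$. It is uniform on the sphere, and $N|Gv|^2$ is tight. Testing on $(B^*B)^{-1/2}v$ gives
\[
T(G_1B)\ge\frac1{x_{\min}(G_1B)}\ge\frac{v^*(B^*B)^{-1}v}{|Gv|^2}.
\]
By \eqref{sb}, both $T(B)\,x_{\min}(G_1B)$ and $T(B)/T(G_1B)$ are tight. Iterating from $B=G_0+A$ and using Proposition \ref{scale}, we find that $\lambda_Nx_{\min}(Y)$ is tight. The last assertion follows from $\lambda_N-1=\sum_lp_{l,N}\ge N/(1+\|A\|^2)$.

(iv) If $\eps>0$, then $\sum_lp_{l,N}$ is bounded. Hence $p_{l,N}\le C/l$ and $\gamma=0$, and Fatou's lemma gives $1+\sum p_l\le1/\eps$.

Conversely, any $p_{1,N},\dots,p_{N,N}\in(0,1]$ arise from $\lambda_N=1+\sum_lp_{l,N}$ and $a_l=\lambda_N(1/p_{l,N}-1)$. Use the first $n_N$ of the $p_l$, where $n_N\to\infty$ slowly. For $\eps=0$, add about $N/2$ entries $\sqrt{2\gamma/N}$ and fill up with entries $N^{-2/3}$. For $\eps>0$, fill up with entries $(1/\eps-1-\sum p_l)/N$. In both cases replace zero entries by $N^{-2}$.
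\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{lam}, $\lambda_N$ tends to the positive root $\lambda$ of
\[
\frac1\lambda+\sum_{j\le m}\frac1{\lambda+a_j}=\kappa .
\]
The sources converge, with $\eps=1/\lambda$ and $E(u)\propto e^{-t_*u}\prod_{j\le m}(u+\eps a_j)$. Here $t_*=\kappa\lambda\in[1,1/\eps)$. Thus $K_N(x,y)\to\lambda\mathcal K(\lambda x,\lambda y)$. In \eqref{K} use the telescoping identity
\[
\frac1{u-v}\prod_{l\le m}\frac{u+\eps a_l}{v+\eps a_l}=\frac1{u-v}+\sum_{k=1}^m\frac{\prod_{l<k}(u+\eps a_l)}{\prod_{l\le k}(v+\eps a_l)},
\]
as in \cite[Cor.~2.3]{FL}. After the scaling is undone, the sum over $k$ yields $\sum_kP_k(x)Q_k(y)$.

What remains is \eqref{KJ} with $E(u)=e^{-t_*(u-1)}$. Closing $\Sigma$ to the left shows that $\Phi^\flat_\eps$ contributes nothing to the bracket in \eqref{KJ}. For $\Phi^\sharp_\eps$ we use Parseval's formula together with the elementary identity
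\[
\mathbf 1_{u<1}e^{-ut}+\frac{e^{-t_*u}}{2\pi i}\int_{1+i\R}\frac{e^{(t_*-t)v}}{u-v}\,dv=e^{-ut}\,\mathbf 1_{t>t_*},\qquad t\ne t_* .
\]
The bracket is therefore $\int_{t_*}^{1/\eps}e^{-ut}w_\eps(t;y)\,dt$. Termwise integration of \eqref{Psi} gives
\[
\int_0^\infty u^\nu e^{-ut}\Psi_\eps(u;x)\,du=t^{-\nu-1}f\big((t^{-1}-\eps)x\big).
\]
With $w=t^{-1}-\eps$, the remaining term becomes $\int_0^{1/t_*-\eps}f(wx)g(wy)\,dw$. Since $1/t_*-\eps=1/((b-1)\lambda)$, undoing the scaling gives \eqref{sup}.
\end{proof}

\section{Products with non-Gaussian and shifted factors}\label{s4}

\subsection{Reduction to matrices of fixed size}
Let $M$ be $(n+\mu)\times n$, and let $Q$ be an $n\times m$ isometry, so that $Q^*Q=I$. Define the positive semi-definite $m\times m$ matrix $S(M;Q)$ by
\[
u^*S(M;Q)u=\min\{|My|^2:\ Q^*y=u\}.
\]
This is a Schur complement of $M^*M$. If $M$ is injective, its inverse is $Q^*(M^*M)^{-1}Q$.

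Suppose that $M$ is injective on $\ker Q^*$. Let $Q_1$ be an isometry onto $(M\ker Q^*)^\perp$, which has dimension $m+\mu$, and put $D=Q_1^*MQ$. Then $\{My:Q^*y=u\}=\{z:Q_1^*z=Du\}$. Hence, for any $M'$ that can multiply $M$,
\begin{equation}\label{comp}
S(M;Q)=D^*D,\qquad S(M'M;Q)=D^*S(M';Q_1)D .
\end{equation}

Let $\mu$ be fixed and $n\to\infty$. For each sufficiently large $m$, let $Z$ be an $(m+\mu)\times m$ random matrix such that the law of $Z^*Z$ is invariant under unitary conjugation. We say that a random $M$ \emph{has model} $Z$ if, for each such $m$ and every deterministic sequence of isometries $Q$:
\begin{itemize}
\item $M$ is injective on $\ker Q^*$ with probability tending to one;
\item $S(M;Q)$ converges in law to $Z^*Z$.
\end{itemize}
Since the sequence is arbitrary, the convergence is uniform in $Q$. It may thus be applied conditionally to any $Q$ independent of $M$.

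\begin{lemma}\label{prod}
If independent $M$ and $M'$ have models $Z$ and $Z'$, then $M'M$ has model $Z'Z$, with $Z$ and $Z'$ independent.
\end{lemma}

\begin{proof}
The injectivity follows from $M\ker Q^*=\ker Q_1^*$. In \eqref{comp} the matrix $D$ is tight, and given $M$ the matrix $S(M';Q_1)$ tends in law to $Z'^*Z'$. By invariance, the law of $D^*Z'^*Z'D$ depends on $D$ only through $D^*D$. The latter tends in law to $Z^*Z$.
\end{proof}

\begin{lemma}\label{transfer}
Let $B$ be an injective $(N+\nu)\times N$ random matrix such that $\tr(B^*B)^{-1}/\lambda_N$ is tight. Let $M$ and $\tilde M$ be independent of $B$ and have the same model $Z$. Suppose that for all large $k$, with $m=k+\nu$, the first $k$ columns of $Z$ are almost surely linearly independent. Then, for each $j$, the $j$ largest eigenvalues of
\[
H=(\lambda_NB^*M^*MB)^{-1}\quad\text{and}\quad\tilde H=(\lambda_NB^*\tilde M^*\tilde MB)^{-1}
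\]
have the same joint limit law, if either has one.
\end{lemma}

\begin{proof}
Let $F$ be an independent $N\times k$ Ginibre matrix and $Q=F(F^*F)^{-1/2}$. Apply \eqref{comp} to $B$, and write $D=U(D^*D)^{1/2}$ with $U$ an isometry. Given $(B,Q)$, the matrix $U^*S(M;Q_1)U$ converges in law to an almost surely invertible limit that does not depend on $U$. In particular $MB$ is injective with probability tending to one, and then
\[
NQ^*HQ=R^{1/2}\big(U^*S(M;Q_1)U\big)^{-1}R^{1/2},\qquad R=\frac N{\lambda_N}Q^*(B^*B)^{-1}Q .
\]
The matrix $R$ is tight, because $\E(\tr R\mid B)=k\tr(B^*B)^{-1}/\lambda_N$. So $NQ^*HQ$ and $NQ^*\tilde HQ$ are tight and have the same limits in law along any subsequence.

Since $F^*F/N\to I$, the same is true of $F^*HF$ and $F^*\tilde HF$. Applying \eqref{sb} to a diagonal entry shows that $\tr H$ and $\tr\tilde H$ are tight. Finally,
\[
\E\Big(\big\|k^{-1}H^{1/2}FF^*H^{1/2}-H\big\|_{\rm HS}^2\,\Big|\,H\Big)=\frac{(\tr H)^2}k .
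\]
By Weyl's inequality, the $j$ largest eigenvalues of $H$ and of $k^{-1}F^*HF$ differ by $O(k^{-1/2})$ in probability, uniformly in $N$. The same holds for $\tilde H$. Let $N\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Independent entries}
We may assume $\eta\le2$ in \eqref{mom}. Put $q=1+\eta/2$, $\alpha=1-1/q$ and $\beta=\alpha^2$. For $1<q\le2$ and martingale differences $\Delta_k$ we use Burkholder's inequality in the form $\E|\sum\Delta_k|^q\le C\sum\E|\Delta_k|^q$.

\begin{lemma}\label{one}
Let $x$ be a vector with independent entries satisfying \eqref{mom}, and let $P$ be an orthogonal projection of rank $d\ge1$. Put
\[
\rho=|Px|^{-2}\,\mathbf 1\{|Px|^2\ge d/16\}.
\]
For a scalar $\omega$ and a vector $w$, let $\zeta=\omega-x^*w$ and $s=|\omega|^2+|w|^2$. Then
\[
\PP(\rho=0)\le Ce^{-cd},\qquad \E|\zeta|^{2q}\le Cs^q,\qquad \E\big(|d\rho-1||\zeta|^2\big)\le Cd^{-\beta}s .
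\]
\end{lemma}

\begin{proof}
Choose $T$ so that each entry has $\PP(|x_a|\le T)\ge\frac34$ and has variance at least $\frac12$ conditionally on this event. Condition on $I=\{a:|x_a|\le T\}$ and on the entries outside $I$. Since $\sum_aP_{aa}^2\le d$, Hoeffding's inequality gives $\sum_{a\in I}P_{aa}\ge d/2$ outside an event of probability $e^{-cd}$. When this holds, the conditional mean of $|Px|^2$ is at least $d/4$.

Now $|Px|$ is a convex $1$-Lipschitz function of independent variables bounded by $T$. By Talagrand's inequality \cite{Ta} it has sub-Gaussian tails on the scale $T$ about its median, and hence about its $L^2$ norm. This proves the first bound. The second is the Marcinkiewicz--Zygmund inequality.

For the third, write
\[
|Px|^2-d=\sum_aP_{aa}(|x_a|^2-1)+\sum_{a\ne b}\bar x_aP_{ab}x_b .
\]
The first sum has $L^q$ norm at most $Cd^{1/q}$, and the second has $L^2$ norm at most $\sqrt{2d}$. So $\E\big||Px|^2/d-1\big|\le Cd^{-\alpha}$. Also $|d\rho-1|\le16\min\big(1,\big||Px|^2/d-1\big|\big)$. H\"older's inequality with exponents $1/\alpha$ and $q$ completes the proof.
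\end{proof}

The next proposition is the key step. Its uniformity in $Q$ is what allows it to be iterated along a product.

\begin{prop}\label{iid}
An $(n+\mu)\times n$ matrix $X$ with independent entries satisfying \eqref{mom} has as its model the $(m+\mu)\times m$ Ginibre matrix.
\end{prop}

\begin{proof}
Permute the columns $x_1,\dots,x_n$ of $X$ so that the rows $\omega_1,\dots,\omega_n$ of $Q$ have non-increasing norms. Then $|\omega_k|^2\le m/k$. Fix $K>|\mu|$, and put $d_k=n+\mu-k$ and $k_*=n+\mu-K$. Split $X=(X',X'')$ after column $k_*$, and split $Q$ into $Q'$ and $Q''$ after row $k_*$. For fixed $K$ we have $Q''\to0$ and $Q'^*Q'\to I$.

\smallskip
\emph{Step 1: revealing the columns.}
Let $P_0=I$. Obtain $P_{k+1}$ from $P_k$ by removing the direction of $P_kx_{k+1}$, or any direction of the range if that vector is zero. Thus $P_k$ has rank $d_k$. Let $\rho_k$ be the variable of Lemma \ref{one} for $P_k$ and $x_{k+1}$. Define $(n+\mu)\times m$ matrices by $W_0=0$ and
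\[
W_{k+1}=W_k+\rho_kP_kx_{k+1}\zeta_k,\qquad \zeta_k=\omega_{k+1}-x_{k+1}^*W_k .
\]
Then $P_kW_k=0$, and so
\begin{equation}\label{rec}
W_{k+1}^*W_{k+1}=W_k^*W_k+\rho_k\zeta_k^*\zeta_k .
\end{equation}
Write $W=W_{k_*}$, $P=P_{k_*}$ and $\Lambda=W^*W$. The event that $\rho_k\ne0$ for all $k<k_*$ has probability at least $1-Ce^{-cK}$. On it, $X'$ is injective, $P$ projects onto the orthogonal complement of its range, and $X'^*W=Q'$. We claim that
\begin{equation}\label{conc}
\PP\big(\|(K+1)\Lambda-Q'^*Q'\|>t\big)\le CK^{-\beta}/t,\qquad 0<t\le1 .
\end{equation}

By polarisation it suffices to treat $m=1$. Put $y_k=(d_k+1)|W_k|^2$. By \eqref{rec},
\begin{multline*}
y_{k+1}-y_k-|\omega_{k+1}|^2=(d_k\rho_k-1)|\zeta_k|^2-2\Re(\bar\omega_{k+1}x_{k+1}^*W_k)\\
+\big(|x_{k+1}^*W_k|^2-|W_k|^2\big).
\end{multline*}
Stop at the first $k$ with $y_k>2$. Before that time $|W_k|^2\le2/d_k$. Recall that $\sum_k|\omega_k|^2=1$, and sum each of the three terms over $k<k_*$ up to the stopping time.
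\begin{itemize}
\item By Lemma \ref{one}, the absolute values of the first terms have total expectation at most $C\sum_kd_k^{-\beta}(|\omega_{k+1}|^2+2/d_k)\le CK^{-\beta}$.
\item The second terms are martingale differences, and their sum has $L^2$ norm at most $CK^{-1/2}$.
\item The third terms are martingale differences, and their sum has $L^q$ norm at most $C(\sum_{d>K}d^{-q})^{1/q}\le CK^{-\alpha}$.
\end{itemize}
By Doob's inequality, the maximum of $|y_k-\sum_{i\le k}|\omega_i|^2|$ for the stopped process has expectation at most $CK^{-\beta}$. If this maximum is at most $1$, the process is never stopped. This proves \eqref{conc}.

\smallskip
\emph{Step 2: delocalisation.}
Fix a coordinate $a$ and put $\pi_k=(P_k)_{aa}$, which is non-increasing in $k$. If $\pi_k>0$, let $u$ be the normalised $a$-th column of $P_k$. Then $\pi_{k+1}\le\pi_k(1-z)$, where $z=\rho_k|u^*x_{k+1}|^2\in[0,1]$. Conditionally on the past, Lemma \ref{one} gives
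\[
\E z\ge(1-Cd_k^{-\beta})/d_k,\qquad \E z^2\le\E z^q\le Cd_k^{-q}.
\]
Hence $\E\pi_{k+1}^2\le(1-\frac3{2d_k})\E\pi_k^2$ whenever $d_k$ exceeds a constant. For fixed $L$, at the index $k$ with $d_k=L$, we obtain $\E\pi_k^2\le C_Ln^{-3/2}$. Summing over $a$ shows that $\max_a(P_k)_{aa}\to0$ in probability.

For this index and $L>K$, we have $W=W_k+P_kW$. The rows of $P_kW$ have norm at most $\max_a(P_k)_{aa}^{1/2}\|W\|$. By \eqref{conc} with $L$ in place of $K$, we have $\|W_k\|^2\le2/L$ outside an event of probability $CL^{-\beta}$. Let $n\to\infty$ and then $L\to\infty$. On the event $\|W\|\le1$, the largest row norm of $W$ therefore tends to zero in probability.

\smallskip
\emph{Step 3: the last columns.}
Let $\mathcal G$ be the event that $\rho_k\ne0$ for all $k<k_*$ and that $\|(K+1)\Lambda-I\|\le K^{-\beta/2}$. It depends only on $X'$, and $\PP(\mathcal G^c)\le CK^{-\beta/2}$ for large $n$. We work on $\mathcal G$.

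Put $\hat W=W\Lambda^{-1/2}$, and let $V$ be an isometry onto the range of $P$. Then $(\hat W,V)$ is an isometry with $m+K$ columns. By Step 2 its largest row norm tends to zero in probability. By Lyapunov's central limit theorem, conditionally on $X'$, the matrix
\[
\Xi=\begin{pmatrix}\hat W^*X''-\Lambda^{-1/2}Q''^*\\ V^*X''\end{pmatrix}
\]
converges in law to an $(m+K)\times(K-\mu)$ Ginibre matrix.

For $y=(y',y'')$ put $z=X'y'+(I-P)X''y''$. For each $y''$, this vector runs bijectively over the range of $X'$ as $y'$ varies. Using $X'^*W=Q'$, we get
\[
|Xy|^2=|z|^2+|V^*X''y''|^2,\qquad Q^*y=W^*z+(Q''^*-W^*X'')y'' .
\]
So $X$ is injective on $\ker Q^*$ whenever $\Xi$ is injective. Minimising first over $z$ gives
\[
u^*S(X;Q)u=\min_{y''}\bigg|\binom{\Lambda^{-1/2}u}{0}+\Xi y''\bigg|^2 .
\]
Thus $S(X;Q)=\Lambda^{-1/2}\Pi\Lambda^{-1/2}$, where $\Pi$ is the upper left $m\times m$ corner of the projection onto $\ker\Xi^*$.

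As $n\to\infty$, $\Pi$ converges in law to the corner of a uniformly random projection of rank $m+\mu$ in $\mathbb C^{m+K}$. This corner has the law of $Z^*(\mathbf Z\mathbf Z^*)^{-1}Z$, where $\mathbf Z$ is $(m+\mu)\times(m+K)$ Ginibre and $Z$ consists of its first $m$ columns. As $K\to\infty$ we have $\mathbf Z\mathbf Z^*/K\to I$, and $K\Lambda\to I$ on $\mathcal G$. Hence $S(X;Q)$ converges in law to $Z^*Z$.
\end{proof}

\subsection{Scalar sources}

\begin{prop}\label{shift}
Let $M=G+\sqrt{bN}\,I$, where $G$ is square Ginibre of order $N+O(1)$. If $0\le b<1$, then $\sqrt{1-b}\,M$ has the square Ginibre matrix as its model. If $b>1$, then $M/\sqrt{(b-1)N}$ has the identity as its model.
\end{prop}

\begin{proof}
The matrix $M$ is almost surely invertible and its law is invariant under unitary conjugation. So the law of $S(M;Q)$ does not depend on $Q$.

Let $b<1$. Keeping $N$ fixed, let $M_{(n)}$ be the $n\times n$ version of $M$, and let $S_n$ have the law of $S(M_{(n)};Q)$. In $M_{(n+m)}$ take for $Q$ the first $m$ coordinate vectors. The last $n$ columns form the matrix $\binom{F^*}{M_{(n)}}$, with $F$ an $n\times m$ Ginibre matrix. An isometry onto their orthogonal complement is
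\[
\binom{I}{-(M_{(n)}^*)^{-1}F}R,\qquad R=\big(I+F^*(M_{(n)}^*M_{(n)})^{-1}F\big)^{-1/2}.
\]
By \eqref{comp} and the polar decomposition of $F$, we have in law
\begin{align*}
S_{n+m}&=(Z+\sqrt{bN}R)^*(Z+\sqrt{bN}R),\\
R^{-2}&=I+(F^*F)^{1/2}S_n^{-1}(F^*F)^{1/2}.
\end{align*}
Here $Z$ is $m\times m$ Ginibre, and $Z$, $F^*F$ and $S_n$ are independent. Since $\E(F^*F)^{-1}=I/(n-m)$,
\[
\E\tr S_{n+m}\le m^2+\frac{bN}{n-m}\,\E\tr S_n .
\]
For $(1+b)N/2\le n\le2N$ and large $N$, the coefficient is bounded away from $1$ from below, and trivially $\E\tr S_n=O(N)$. Iterating gives a bound for $\E\tr S_n$ when $n=N+O(1)$, with a limit superior independent of the offset. For such $n$ it follows that $NR^2-S_n\to0$ in probability.

Pass to a subsequence along which $S_{n-im}$ converges in law to some $S^{(i)}$ for every $i\ge0$. Write $|D|^2=D^*D$. Then $S^{(i)}$ has the law of $|Z+\sqrt b\,(S^{(i+1)})^{1/2}|^2$. By the unitary invariance of $Z$, the square root may be replaced here by any square $D$, independent of $Z$, with $D^*D=S^{(i+1)}$. Hence $S^{(0)}$ has the law of
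\[
\Big|\sum_{i<\ell}b^{i/2}Z_i+b^{\ell/2}(S^{(\ell)})^{1/2}\Big|^2
\]
for every $\ell$, with independent Ginibre matrices $Z_i$. Letting $\ell\to\infty$ identifies this law as that of $Z^*Z/(1-b)$.

Now let $b>1$ and $X=G/\sqrt N$. By \cite{HT}, the norms and normalised traces of polynomials in $X$ and $X^*$ converge to those of a circular element. In particular
\[
\|X^k\|^2\to\frac{(k+1)^{k+1}}{k^k},\qquad N^{-1}\tr X^k(X^*)^l\to\delta_{kl}.
\]
Choose $k$ with $(k+1)^{k+1}/k^k<b^k$. Then, with probability tending to one, the series
\[
\sqrt NM^{-1}=\sum_{j\ge0}(-1)^jb^{-(j+1)/2}X^j
\]
converges at a fixed geometric rate. So $N(M^*M)^{-1}$ has bounded norm, and its normalised trace tends to $\sum_jb^{-j-1}=1/(b-1)$. Taking $Q$ uniformly random gives $NQ^*(M^*M)^{-1}Q\to I/(b-1)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $M=(c_1\cdots c_r)^{-1/2}M_r\cdots M_1$. Let $\tilde M$ be the ordered product of the $G_j$, $j\ge1$, with the indices of type (c) omitted. By Propositions \ref{iid} and \ref{shift} and Lemma \ref{prod}, $M$ and $\tilde M$ have the same model. For $m=k+\nu$ this model is a product, possibly empty, of Ginibre matrices with all dimensions at least $k$. Its first $k$ columns are therefore almost surely independent.

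By Proposition \ref{scale}, Lemma \ref{transfer} applies with $B=G_0+A$. Theorem \ref{T1}(ii) supplies the limit for $\tilde MB$, and the first assertion follows.

If $A=0$, then $\lambda_N=N+1$. Apply Lemma \ref{transfer} with $B=I_N$, with the factor of index $0$ included in $M$ and $\tilde M$.
\end{proof}

\section{Discussion and open problems}\label{s5}

Theorem \ref{T3} gives the hard edge of $(G_r+\sqrt{b_rN}I)\cdots(G_1+\sqrt{b_1N}I)(G_0+A)$ for all $b_j\ne1$ without any use of its eigenvalue density. A subcritical factor acts as a rescaled Ginibre matrix, and a supercritical factor acts as a scalar. The following questions are not settled here.

\begin{itemize}
\item When $A\neq0$ we need $G_0$ to be Gaussian. By Lemma \ref{transfer}, the other factors remain universal for any $G_0$ for which $\tr W^{-1}/\lambda_N$ is tight. Identifying the limit in that case requires new information on the single matrix $G_0+A$.
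\item Sources in $M_1,\dots,M_r$ that are critical or not scalar are not covered. We do not know whether two critical factors give a determinantal limit.
\item For $r=0$ and a purely exponential $E$ the limit is empty, and Theorem \ref{T1}(iii) excludes $\eps=1$ for $r\ge1$. In these cases the smallest singular values should be studied on a different scale.
\item Theorem \ref{T3} comes without a rate of convergence. It is natural to ask for one, and to ask whether a finite second moment is enough.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AIK} G.~Akemann, J.~R.~Ipsen and M.~Kieburg, \emph{Products of rectangular random matrices: singular values and progressive scattering}, Phys. Rev. E 88 (2013), 052118.
\bibitem{AL} T.~Assiotis and F.~Li, \emph{Infinite-dimensional Dyson Brownian motion(s)}, arXiv:2609.26386.
\bibitem{CES} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder, \emph{Optimal lower bound on the least singular value of the shifted Ginibre ensemble}, arXiv:1908.01653.
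\bibitem{CKW} T.~Claeys, A.~B.~J.~Kuijlaars and D.~Wang, \emph{Correlation kernels for sums and products of random matrices}, arXiv:1505.00610.
\bibitem{FL} P.~J.~Forrester and D.-Z.~Liu, \emph{Singular values for products of complex Ginibre matrices with a source: hard edge limit and phase transition}, Comm. Math. Phys. 344 (2016), 333--368; arXiv:1503.07955.
\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group}, Ann. of Math. 162 (2005), 711--775.
\bibitem{Ha} C.~E.~H\"aggblom, \emph{Ultra-hard-edge universality under deterministic preconditioning}, arXiv:2610.31143.
\bibitem{KT} M.~Katori and H.~Tanemura, \emph{Noncolliding squared Bessel processes}, arXiv:1008.0144.
\bibitem{KOV} P.~Kopel, S.~O'Rourke and V.~Vu, \emph{Random matrix products: universality and least singular values}, Ann. Probab. 48 (2020); arXiv:1802.03004.
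\bibitem{KZ} A.~B.~J.~Kuijlaars and L.~Zhang, \emph{Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits}, Comm. Math. Phys. 332 (2014), 759--781.
\bibitem{LP} B.~Letwin and A.~R.~Polavarapu, \emph{On the smallest singular value of the product of random and deterministic matrices}, arXiv:2607.06785.
\bibitem{L1} D.-Z.~Liu, \emph{Singular values for products of two coupled random matrices: hard edge phase transition}, Constr. Approx. 47 (2018), 487--528.
\bibitem{L2} D.-Z.~Liu, \emph{Spectral statistics for product matrix ensembles of Hermite type with external source}, arXiv:1706.06189.
\bibitem{Mi} Z.~S.~Mirsajjadi, \emph{Infinite-particle determinantal dynamics from Brownian motion on $\mathrm{GL}_N(\mathbb C)$}, arXiv:2609.35383.
\bibitem{OV} G.~Olshanski and A.~Vershik, \emph{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.
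\bibitem{Ta} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.
\bibitem{TV} T.~Tao and V.~Vu, \emph{Random matrices: the distribution of the smallest singular values}, Geom. Funct. Anal. 20 (2010), 260--297.
\end{thebibliography}

\end{document}
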